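\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\wq}{w^{(q)}}
\newcommand{\Wq}{W^{(q)}}
\newcommand{\dWq}{W^{(q)\prime}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[]{Parisian ruin for a L\'evy risk process with an arbitrary level-dependent premium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the probability of Parisian ruin, with a fixed delay, for a spectrally negative L\'evy risk process whose premium rate is a locally bounded Borel function of the surplus. The premium need not be monotone or continuous, and it may vary inside the red zone. The formula has the same shape as that of Lkabous, Czarna and Renaud for a process refracted at zero, which it contains. We also prove that the model is well posed in this generality and compute the Laplace transform of the time of ruin. Three examples are worked out.
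\end{abstract}

\maketitle

\section{Introduction}

An insurer is ruined in the Parisian sense, at a time denoted by $\kappa_r$, once its surplus has stayed in the \emph{red zone} $(-\infty,0)$ for more than $r$ consecutive units of time. Loeffen, Czarna and Palmowski \cite{LCP} found the probability of this event for a spectrally negative L\'evy process $X$. Lkabous, Czarna and Renaud \cite{LCR} then allowed the premium rate to drop by $\delta\geq0$ when the surplus is positive. With $w$ the scale function of this refracted process, their main result reads as follows.

\begin{theorem}[\cite{LCR}]\label{T:old}
If $\e[X_1]>\delta$ then, for $x\in\reals$,
\begin{equation}\label{E:old}
\p_x(\kappa_r<\infty)=1-(\e[X_1]-\delta)\frac{\int_0^\infty w(x;-z)\,z\,\p(X_r\in\md z)}{\int_0^\infty z\,\p(X_r\in\md z)-\delta r}.
\end{equation}
Otherwise, Parisian ruin is certain.
\end{theorem}

Later work has treated discounted penalties \cite{LPS}, mixed and deficit-dependent delays \cite{LR,NB}, draw-down levels \cite{WZ} and a lower barrier \cite{LZ}. In all these papers, as in \cite{LCR}, the surplus moves as a L\'evy process while the clock is running. This is what gives access to Kendall's identity, which is the origin of the measure $z\,\p(X_r\in\md z)$ in \eqref{E:old}. It rules out interest on debt, and even a single change of premium at a negative level.

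Here we consider the general equation
\begin{equation}\label{E:sde}
\md U_t=\md X_t-\phi(U_t)\,\md t .
\end{equation}
It was solved by Kyprianou and Loeffen \cite{KL} for one upward step of $\phi$. Czarna, P\'erez, Rolski and Yamazaki \cite{CPRY} developed its classical fluctuation theory when $\phi$ is non-decreasing and is either a step function or locally Lipschitz. They point out that uniqueness is not clear without such assumptions.

We remove these restrictions. Theorem~\ref{T:sde} gives well-posedness and the classical exit identities for locally bounded Borel $\phi$, with no condition on the Gaussian coefficient or the L\'evy measure of $X$. Our main result, Theorem~\ref{T:main}, extends \eqref{E:old} to all these models and to every $r>0$. The role of $\frac zr\p(X_r\in\md z)$ is taken by a measure $\mu_r$, whose Laplace transform in $r$ is given by scale functions. We do not have a closed form for $\mu_r$ in general, but we give direct expressions for it in several cases. The key step is to show that, as far as recovery is concerned, a deadline can be replaced by an independent random lower barrier.

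Section~2 sets up the model and Section~3 states the results on Parisian ruin. Examples are in Section~4 and proofs in Section~5. The analytical facts we need about scale functions are collected in the Appendix.

\section{The model and background material}

\subsection{L\'evy insurance risk processes}

Let $X$ be a spectrally negative L\'evy process, started at $0$, whose paths are not monotone. Write $\e[\me^{\lambda X_t}]=\me^{t\psi(\lambda)}$ for $\lambda\geq0$, and let $\Phi$ be the right inverse of $\psi$. For $q\geq0$, the scale function $\Wq$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and satisfies
$$
\int_0^\infty \me^{-\lambda y}\Wq(y)\,\md y=\frac1{\psi(\lambda)-q},\qquad\lambda>\Phi(q).
$$
Superscripts $(0)$ are omitted throughout. We have $\Wq(0)=W(0)$. This number is $1/c$ if $X$ has bounded variation (BV) and drift $c$, and it is $0$ if $X$ has unbounded variation (UBV).

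If $\tau^X_z$ is the first passage time of $X$ at $z>0$, then $\e[\me^{-q\tau_z^X};\tau_z^X<\infty]=\me^{-\Phi(q)z}$. Kendall's identity \cite[Corollary VII.3]{B} states that
\begin{equation}\label{E:kendall}
\p(\tau_z^X\in\md r)\,\md z=\frac zr\,\p(X_r\in\md z)\,\md r,\qquad r,z>0.
\end{equation}

\subsection{Level-dependent L\'evy processes}

Our standing assumption is the following.
\begin{itemize}
\item[(H)] The function $\phi\colon\reals\to\reals$ is Borel and locally bounded, and $W(0)\sup_K\phi<1$ for each compact set $K$.
\end{itemize}
The last condition is void in the UBV case. In the BV case it keeps the premium rate $c-\phi$ locally bounded away from zero, and it corresponds to the condition $\delta<c$ of \cite{LCR}. Put
$$
\Xi(y)=1-W(0)\phi(y),\qquad m(\md y)=\frac{\md y}{\Xi(y)},\qquad \check m(\md z)=\frac{\md z}{\Xi(-z)} .
$$
As in \cite{CPRY}, the scale function of $U$ is defined through a Volterra equation. We set $\wq(x;y)=0$ for $x<y$ and
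\begin{equation}\label{E:volterra}
\wq(x;y)=\Wq(x-y)+\int_y^x\wq(x;u)\,\phi(u)\,\dWq(u-y)\,m(\md u),\qquad y\leq x.
\end{equation}
By the Appendix, this equation has a unique locally integrable solution, which is continuous in each variable on $\{y\leq x\}$. With $u_0=y$, it is
$$
\wq(x;y)=\Wq(x-y)+\sum_{n\geq1}\int_{y<u_1<\dots<u_n<x}\Wq(x-u_n)\prod_{i=1}^n\phi(u_i)\dWq(u_i-u_{i-1})\,m(\md u_i).
$$

\subsection{Classical exit problems}

Let $\p_x$ be the law of $U$ started at $x$, and set $\tau_a^+=\inf\{t\geq0\colon U_t\geq a\}$ and $\tau_b^-=\inf\{t\geq0\colon U_t<b\}$.

\begin{theorem}\label{T:sde}
Under \textup{(H)}, Equation~\eqref{E:sde} has a pathwise unique strong solution up to explosion, and this solution is a strong Markov process. For $q\geq0$ and $b<a$, we have $\wq(a;b)>0$ and
\begin{equation}\label{E:exit}
\e_x\big[\me^{-q\tau_a^+};\tau_a^+<\tau_b^-\big]=\frac{\wq(x;b)}{\wq(a;b)},\qquad x\leq a.
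\end{equation}
Moreover, for $b<x\leq a$ and $y\in(b,a)$,
\begin{equation}\label{E:green}
\e_x\int_0^{\tau_a^+\wedge\tau_b^-}\me^{-qt}\ind_{\{U_t\in\md y\}}\,\md t=\left(\frac{\wq(x;b)}{\wq(a;b)}\wq(a;y)-\wq(x;y)\right)m(\md y).
\end{equation}
\end{theorem}

From now on we assume that $U$ does not explode. By Gronwall's lemma, this holds whenever $\phi$ has at most linear growth. By \eqref{E:exit}, the monotone limit
$$
h^{(q)}(x)=\lim_{y\to-\infty}\frac{\wq(x;y)}{\wq(0;y)}
$$
exists in $(0,\infty)$, and $\e_x[\me^{-q\tau_a^+};\tau_a^+<\infty]=h^{(q)}(x)/h^{(q)}(a)$ for $x\leq a$. The functions $w(\cdot\,;y)$ and $h$ are non-decreasing. We write $w(\infty;y)$ and $h(\infty)$ for their limits, which may be infinite.

\section{Main results}

For $r>0$, the time of Parisian ruin is
$$
\kappa_r=\inf\{t>0\colon t-g_t>r\},\qquad g_t=\sup\{0\leq s\leq t\colon U_s\geq0\},
$$
with $\sup\emptyset=0$. For $\eta>0$, define a measure on $(0,\infty)$ by
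$$
\mu_{r,\eta}(\md z)=\frac1\eta\,\p_{-z}(r<\tau_0^+\leq r+\eta)\,\check m(\md z).
$$

\begin{theorem}\label{T:main}
Let $r>0$.
\begin{enumerate}
\item[(i)] As $\eta\downarrow0$, $\mu_{r,\eta}$ converges vaguely on $(0,\infty)$ to a measure $\mu_r$, and the number $\beta_r=1-\int_0^\infty w(0;-z)\mu_r(\md z)$ lies in $[0,1]$. For $\theta>0$,
\begin{equation}\label{E:LT}
\int_0^\infty\me^{-\theta s}\mu_s(\md z)\,\md s=h^{(\theta)}(-z)\,\check m(\md z).
\end{equation}
\item[(ii)] For $x\in\reals$,
\begin{equation}\label{E:main}
\p_x(\kappa_r<\infty)=1-\frac{\int_0^\infty w(x;-z)\,\mu_r(\md z)+\beta_rh(x)}{\int_0^\infty w(\infty;-z)\,\mu_r(\md z)+\beta_rh(\infty)} .
\end{equation}
The numerator is finite, and we use the conventions $0\cdot\infty=0$ and $1/\infty=0$.
\item[(iii)] If $\phi$ is bounded on $(-\infty,0)$, then $\beta_r=0$. If $\phi=0$ on $(-\infty,0)$, then $\mu_r(\md z)=\frac zr\p(X_r\in\md z)$.
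\end{enumerate}
\end{theorem}

The proof shows that, for $f\in C_c(0,\infty)$, the right derivative of $r\mapsto\int_0^r\mu_s(f)\,\md s$ equals $\mu_r(f)$ everywhere. So \eqref{E:LT} determines $\mu_r$ for every $r$, and all the terms of \eqref{E:main} are obtained from $\phi$ and the scale functions of $X$.

A constant can always be moved from $\phi$ to $X$. Hence (iii) covers every premium that is constant in the red zone, whatever it does above zero. With $\phi=0$ there, we get
$$
\p_x(\kappa_r<\infty)=1-\frac{\int_0^\infty w(x;-z)\,z\,\p(X_r\in\md z)}{\int_0^\infty w(\infty;-z)\,z\,\p(X_r\in\md z)}.
$$
The term $\beta_r$ accounts for recovery from arbitrarily large deficits within time $r$. It cannot be dropped in general; see Section~\ref{S:CL}.

\subsection{Other results}

For $q\geq0$, put $\beta_r^{(q)}=1-\me^{-qr}\int_0^\infty\wq(0;-z)\mu_r(\md z)$ and
\begin{align*}
\Lambda_r^{(q)}(x)&=\me^{-qr}\int_0^\infty\wq(x;-z)\,\mu_r(\md z)+\beta_r^{(q)}h^{(q)}(x),\\
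\Gamma_r^{(q)}(x)&=1-\Lambda_r(x)+q\int_0^{x\vee0}\wq(x;y)\big(1-\Lambda_r(y)\big)\,m(\md y).
\end{align*}
The next result extends the two-sided identities of \cite{LCR} and the corresponding ones in \cite{LPS}.

\begin{theorem}\label{T:disc}
For $q\geq0$, $a>0$ and $x\leq a$,
\begin{align}
\e_x\big[\me^{-q\tau_a^+};\tau_a^+<\kappa_r\big]&=\frac{\Lambda_r^{(q)}(x)}{\Lambda_r^{(q)}(a)},\label{E:up}\\
\e_x\big[\me^{-q(\kappa_r-r)};\kappa_r<\tau_a^+\big]&=\Gamma_r^{(q)}(x)-\frac{\Lambda_r^{(q)}(x)}{\Lambda_r^{(q)}(a)}\Gamma_r^{(q)}(a).\label{E:down}
\end{align}
If $\phi$ is bounded on $(-\infty,0)$, then $\beta_r^{(q)}=0$.
\end{theorem}

\begin{remark}
The proofs of Theorem~\ref{T:main}(i)--(ii) and of \eqref{E:up}--\eqref{E:down} use Equation~\eqref{E:sde} only through Theorem~\ref{T:sde}. They therefore apply to any real-valued c\`adl\`ag strong Markov process without positive jumps that satisfies \eqref{E:exit} and \eqref{E:green}. It suffices that $m$ be a non-atomic Radon measure, with mirror image $\check m$, and that $\wq$ be locally bounded, zero for $x<y$, positive for $x>y$, and separately continuous on $\{y\leq x\}$. Scale functions of such general processes are studied by Noba \cite{N}.
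\end{remark}

\section{Examples}

\subsection{Refraction of either sign at any level}

Let $\phi=\delta\ind_{[\ell,\infty)}$, where $\ell,\delta\in\reals$ and $\delta W(0)<1$. Let $\WW^{(q)}$ be the scale function of $X_t-\delta t$. Using \eqref{E:conv}, one checks that the solution of \eqref{E:volterra} is $\Wq(x-y)$ for $x<\ell\vee y$, and otherwise
\begin{align*}
\wq(x;y)&=\Wq(x-y)+\delta\int_{\ell\vee y}^x\WW^{(q)}(x-u)\dWq(u-y)\,\md u\\
&=(1-\delta W(0))\WW^{(q)}(x-y)-\delta\int_y^{\ell\vee y}\WW^{(q)}(x-u)\dWq(u-y)\,\md u .
\end{align*}
If $\e[X_1]\leq\delta$, then $\WW(\infty)=\infty$. The first line (for $\delta>0$) or the second (for $\delta\leq0$) gives $w(\infty;y)=\infty$, so ruin is certain. If $\e[X_1]>\delta$, the second line and \eqref{E:main} give
$$
\p_x(\kappa_r<\infty)=1-(\e[X_1]-\delta)\frac{\int_0^\infty w(x;-z)\,\mu_r(\md z)}{\int_0^\infty\big(1-\delta W((\ell+z)\vee0)\big)\,\mu_r(\md z)}.
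$$

For $\ell\geq0$ we have $\mu_r(\md z)=\frac zr\p(X_r\in\md z)$ and $\int_0^\infty W(z)\mu_r(\md z)=1$. Taking $\ell=0$ gives back Theorem~\ref{T:old}. For $\ell<0$, the measure $\mu_r$ is given by \eqref{E:LT} with $h^{(\theta)}=H/H(0)$, where
$$
H(x)=\lim_{y\to-\infty}\frac{w^{(\theta)}(x;y)}{W^{(\theta)}(-y)}=\me^{\Phi(\theta)x}+\delta\Phi(\theta)\int_\ell^{x\vee\ell}\me^{\Phi(\theta)u}\,\WW^{(\theta)}(x-u)\,\md u .
$$

\subsection{Cram\'er--Lundberg processes with a general premium}\label{S:CL}

Let $X_t=ct-S_t$, where $S$ is a compound Poisson process with rate $\lambda$ and any claim distribution. Assume that the premium rate $v=c-\phi$ is bounded on $(-\infty,0)$. Let $V$ solve $\md V_t=v(-V_t)\,\md t-\md S_t$ with $V_0=0$. Then we have the weighted ballot formula
\begin{equation}\label{E:ballot}
\mu_r(\md z)=c\,\e\Bigg[\prod_{0<s\leq r,\ \Delta S_s>0}\frac{v(-V_{s-})}{v(-V_s)};\ V_r\in\md z,\ V_s>0\text{ for }0<s\leq r\Bigg].
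\end{equation}

To see this, measure a deficit $z$ by $\zeta(z)=\int_0^z\md u/v(-u)$. Then $\check m(\md z)=c\,\md\zeta(z)$, and $\zeta(-U_t)$ decreases at unit speed between claims. Fix the number $n$ of claims before recovery, their sizes, and the waiting times $t_1,\dots,t_n$ preceding them. The length $t_{n+1}$ of the last claim-free period is an increasing, locally bi-Lipschitz function of the initial value $\zeta(z)$. Its a.e.\ derivative is the product, over the claims, of the premium rate just before the claim divided by the rate just after it.

The waiting times carry the weight $\lambda^n\me^{-\lambda(t_1+\dots+t_{n+1})}$. Change variables from $\zeta(z)$ to $t_{n+1}$, read the path backwards, and sum over $n$. This shows that $\p_{-z}(\tau_0^+\in\md r)\check m(\md z)$ is the right-hand side of \eqref{E:ballot} times $\md r$. That right-hand side is vaguely right-continuous in $r$, by dominated convergence, because the factors are uniformly bounded on bounded time intervals. So \eqref{E:ballot} holds for every $r$.

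Now take instead $v(y)=c+y^2$ for $y<0$. In the absence of claims, any deficit is cleared before time $t_0=\int_0^\infty\md u/(c+u^2)<\infty$. By \eqref{E:beta} below, $\beta_r\geq\me^{-\lambda t_0}>0$ for $r\geq t_0$.

\subsection{Brownian and stable risk processes with debit interest}

Let $\psi(\lambda)=\lambda^\alpha$ with $1<\alpha\leq2$. Let $\phi(y)=-\iota y$ for $y<0$, where $\iota>0$, and leave $\phi$ arbitrary on $[0,\infty)$. Before $\tau_0^+$ we have $\me^{-\iota t}U_t=U_0+\int_0^t\me^{-\iota s}\md X_s$. The integral has the same law, as a process, as $X_{A(t)}$ with $A(t)=(1-\me^{-\alpha\iota t})/(\alpha\iota)$. Hence $\p_{-z}(\tau_0^+\leq r)=\p(\tau_z^X\leq A(r))$, and \eqref{E:kendall} yields
$$
\mu_r(\md z)=\frac{A'(r)}{A(r)}\,z\,\p(X_{A(r)}\in\md z).
$$
Also, $\tau_z^X$ has the law of $z^\alpha\tau_1^X$, and $\log\p(\tau_1^X\leq u)\sim-Cu^{-1/(\alpha-1)}$ as $u\downarrow0$, by de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT}. Since $A(r)<A(\infty)$, Equation~\eqref{E:beta} gives $\beta_r=0$. Therefore
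$$
\p_x(\kappa_r<\infty)=1-\frac{\int_0^\infty w(x;-z)\,z\,\p(X_{A(r)}\in\md z)}{\int_0^\infty w(\infty;-z)\,z\,\p(X_{A(r)}\in\md z)}.
$$

\section{Proofs}

\subsection{Proof of Theorem~\ref{T:sde}}

By localization, we may assume that $-K\leq\phi\leq K'$, where $K\geq1$, $K'\geq0$ and $K'W(0)<1$. Call such a function \emph{admissible}. A solution is an adapted process satisfying \eqref{E:sde} in a filtration for which $X$ is a L\'evy process. We first compute the exit quantities of any solution, without using a Markov property.

\begin{lemma}\label{L:any}
Let $U$ be a solution started at $x\in(b,a)$. Put $T=\tau_a^+\wedge\tau_b^-$, $p=\e[\me^{-qT};\tau_a^+<\tau_b^-]$ and $\nu(\md y)=\e\int_0^T\me^{-qt}\ind_{\{U_t\in\md y\}}\md t$. Then
$$
\nu(\md y)=\ind_{(b,a)}(y)\big(p\,\wq(a;y)-\wq(x;y)\big)\,m(\md y)\qquad\text{and}\qquad p\,\wq(a;b)=\wq(x;b).
$$
\end{lemma}

\begin{proof}
Since $X_1$ is unbounded below and $\phi$ is bounded, $T$ has an exponential tail. In particular $\nu$ is finite.

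Let $g\in C_c^\infty(\reals)$ and $u=\Wq*g$. This function is smooth, vanishes near $-\infty$, and satisfies $u'=W(0)g+\dWq*g$. If $\mathcal L$ is the generator of $X$, taking Laplace transforms shows that $(\mathcal L-q)u=g$. Since $u$ and its derivatives are bounded on $(-\infty,a]$, It\^o's formula gives
$$
\e[\me^{-qT}u(U_T)]-u(x)=\int(g-\phi u')\,\md\nu=\int\big(\Xi g-\phi\cdot(\dWq*g)\big)\,\md\nu .
$$
As $g$ is arbitrary, we obtain $\Xi(y)\nu(\md y)=(n(y)+D(y))\,\md y$ on $\reals$, where
\begin{align*}
n(y)&=p\,\Wq(a-y)-\Wq(x-y)+\int\phi(s)\dWq(s-y)\,\nu(\md s),\\
D(y)&=\e\big[\me^{-qT}\Wq(U_T-y);\tau_b^-<\tau_a^+\big].
\end{align*}
So $\nu$ is absolutely continuous. Since $D=0$ on $(b,\infty)$, we have $\nu=n\cdot m$ on $(b,a)$. Substituting this into the definition of $n$ gives a Volterra equation with the kernel of \eqref{E:volterra}. By uniqueness in $L^1(b,a)$, we get $n=p\,\wq(a;\cdot)-\wq(x;\cdot)$ a.e.\ on $(b,a)$.

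In particular $\nu$ has a bounded density, so $n$ is continuous on $(-\infty,x)$ and $n(b)=p\,\wq(a;b)-\wq(x;b)$. Now $n\geq0$ a.e.\ on $(b,a)$. On $(-\infty,b)$, where $\nu$ vanishes, $n=-D\leq0$ a.e. Hence $n(b)=0$.
\end{proof}

\emph{Existence.} We use the monotone approximation scheme of Gy\"ongy and Pardoux \cite{GP}. For $L>|x|$, let $\sigma_L=\inf\{t\colon|x+X_t|+(K\vee K')t\geq L\}$. These times are bounded and tend to infinity with $L$. Before $\sigma_L$, every solution with an admissible drift stays in $(-L,L)$. By Lemma~\ref{L:any} and the bound on $w$ in the Appendix,
\begin{equation}\label{E:krylov}
\e\int_0^{\sigma_L}f(U_t)\,\md t\leq C_L\int_{-L}^Lf(y)\,\md y,\qquad f\geq0,
\end{equation}
with the same constant $C_L$ for all admissible drifts.

Suppose that $U^n$ solves the equation with an admissible drift $\phi_n$, that $\phi_n\to\phi$ a.e., and that $U^n\to U$ pointwise in time, almost surely. Then \eqref{E:krylov} passes to $U$, first for continuous $f$ and hence for Borel $f$. For any bounded continuous $\tilde\phi$, it follows that
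$$
\limsup_n\e\int_0^{\sigma_L}|\phi_n(U^n_t)-\phi(U_t)|\,\md t\leq2C_L\int_{-L}^L|\phi-\tilde\phi|\,\md y .
$$
The right-hand side can be made arbitrarily small, so $U$ solves the equation with drift $\phi$.

Now choose admissible Lipschitz functions $\phi_j\to\phi$ a.e., by mollification. Let $U^{n,k}$ be the pathwise solution with the Lipschitz drift $\min_{n\leq j\leq k}\phi_j$. By comparison of ordinary differential equations, $U^{n,k}$ is non-decreasing in $k$ and non-increasing in $n$. Applying the previous paragraph twice shows that $\lim_n\lim_kU^{n,k}$ is a solution with drift $\phi$. It is a measurable, non-anticipating function of $(x,X)$.

\emph{Positivity and exit identities.} Given $b<a$, the Appendix provides $x\in(b,a)$ with $\wq(x;b)>0$. Lemma~\ref{L:any}, applied to a solution started at this point, forces $\wq(a;b)>0$. The lemma then yields \eqref{E:exit} and \eqref{E:green} for every solution started in $(b,a)$.

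\emph{Uniqueness.} Letting $a\to\infty$ and $b\to-\infty$ in \eqref{E:green}, we see that all solutions started at $x$ have the same resolvent measure. If $U^1$ and $U^2$ are two of them, driven by the same $X$, then $U^1-U^2$ is absolutely continuous. Hence $U^1\vee U^2$ and $U^1\wedge U^2$ are also solutions; this standard device can be found in \cite{P}. Consequently
$$
\e\int_0^\infty\me^{-t}\big(\arctan(U_t^1\vee U_t^2)-\arctan(U^1_t\wedge U_t^2)\big)\,\md t=0,
$$
and $U^1=U^2$ by right-continuity. The strong Markov property follows in the usual way from uniqueness and the measurability of the solution in $(x,X)$.

It remains to check \eqref{E:exit} at $x=b$. For small $\eta>0$, its left-hand side equals
$$
\e_b\big[\me^{-q\tau_{b+\eta}^+};\tau_{b+\eta}^+<\tau_b^-\big]\,\frac{\wq(b+\eta;b)}{\wq(a;b)}.
$$
Let $\eta\downarrow0$. In the UBV case the second factor tends to $0=\wq(b;b)$. In the BV case $X_t/t\to c>K'$ as $t\downarrow0$, so $U>b$ on an initial open time interval and the first factor tends to $1$. \qed

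\subsection{Intermediate results}

Fix $q\geq0$ and set
$$
k(x,z)=\frac{\wq(x;-z)}{\wq(0;-z)}\quad(0<z<\infty),\qquad k(x,\infty)=h^{(q)}(x).
$$
With $\tau^-_{-\infty}=\infty$, we have for $a\geq0$, $x\leq a$ and $z\in(0,\infty]$,
\begin{equation}\label{E:k}
\e_x\big[\me^{-q\tau_a^+};\tau_a^+<\tau_{-z}^-\big]=k(x,z)/k(a,z).
\end{equation}
Thus $k(x,\cdot)$ is non-decreasing if $x\leq0$ and non-increasing if $x\geq0$. Also $k(0,z)=1$, and $k(x,z)=0$ for $z<-x$. Next, \eqref{E:exit} with a positive discount rate and the continuity of the scale function show that, for each $s>0$,
\begin{equation}\label{E:fast}
\e_x\big[\me^{-q\tau_a^+};\tau_a^+\leq s\big]\to1\quad\text{as $a\downarrow x$, or as $x\uparrow a$.}
\end{equation}
In particular $h^{(q)}$ is continuous.

\begin{lemma}\label{L:mix}
Let $\rho$ be a probability measure on $(0,\infty]$. For $\eps>0$, put
$$
F(x)=\int k(x,z)\,\rho(\md z),\qquad F_\eps(x)=\int k(x,z\vee\eps)\,\rho(\md z).
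$$
Let $a\geq0$, $T=\tau_{-\eps}^-$ and $p_\eps(x)=k(x,\eps)/k(a,\eps)$. Then, for $-\eps<x\leq a$,
\begin{equation}\label{E:mix}
\e_x\big[\me^{-qT}F(U_T);T<\tau_a^+\big]=F_\eps(x)-p_\eps(x)F_\eps(a).
\end{equation}
Moreover, the restriction of $F$ to $(-\infty,0)$ determines $\rho$.
\end{lemma}

\begin{proof}
For $z\geq\eps$, Equation~\eqref{E:k} and the strong Markov property at $T\wedge\tau_a^+$ give
$$
\e_x\big[\me^{-qT}k(U_T,z);T<\tau_a^+\big]=k(x,z\vee\eps)-p_\eps(x)k(a,z\vee\eps).
$$
For $z<\eps$ both sides vanish. Integration in $z$ gives \eqref{E:mix}.

Taking $a=0$, where $F_\eps(0)=1$, shows that $F$ determines $F_\eps$ on $(-\eps,0)$. Finally, by bounded convergence,
\[
\frac{F_\eps(x)-F(x)}{k(x,\eps)}=\int_{(0,\eps)}\left(1-\frac{k(x,z)}{k(x,\eps)}\right)\rho(\md z)\longrightarrow\rho((0,\eps))\qquad\text{as }x\downarrow-\eps.\qedhere
\]
\end{proof}

The next lemma replaces Kendall's identity. For $q=0$, it says that recovering within time $r$ is as likely as recovering before falling below $-Z$, where $Z$ is independent of $U$ and its law does not depend on the initial deficit. For L\'evy processes, a derivative with respect to the delay also appears in \cite{LZ}, for almost every delay.

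\begin{lemma}\label{L:rep}
Let $G_r(x)=\e_x[\me^{-q\tau_0^+};\tau_0^+\leq r]$. For each $r>0$, there is a unique probability measure $\rho$ on $(0,\infty]$ such that
\begin{equation}\label{E:rep}
G_r(x)=\int k(x,z)\,\rho(\md z),\qquad x\leq0.
\end{equation}
The vague limit $\mu_r=\lim_{\eta\downarrow0}\mu_{r,\eta}$ exists, $\rho(\md z)=\me^{-qr}\wq(0;-z)\mu_r(\md z)$ on $(0,\infty)$, and
\begin{equation}\label{E:beta}
\beta_r^{(q)}=\rho(\{\infty\})=\lim_{x\to-\infty}G_r(x)/h^{(q)}(x).
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tau_0^+$ and $g=G_{r+\eta}-G_r$. For $x<0$, the Markov property gives
$$
\e_x\int_0^\tau\me^{-qt}g(U_t)\,\md t=\e_x\int_0^\tau\me^{-q\tau}\ind_{\{r<\tau-t\leq r+\eta\}}\,\md t=\int_r^{r+\eta}\big(h^{(q)}(x)-G_s(x)\big)\,\md s .
$$
We compute the left-hand side by letting $b\to-\infty$ in \eqref{E:green}, with $a=0$. Setting $\rho_\eta(\md z)=\eta^{-1}\wq(0;-z)g(-z)\check m(\md z)$, we find
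$$
\int_{(0,\infty)}\big(h^{(q)}(x)-k(x,z)\big)\,\rho_\eta(\md z)=h^{(q)}(x)-\frac1\eta\int_r^{r+\eta}G_s(x)\,\md s .
$$
The integrand on the left is non-negative, and it equals $h^{(q)}(x)>0$ for $z<-x$. Hence $\rho_\eta((0,-x))\leq1$ for all $x<0$, and $\rho_\eta$ has mass at most $1$. Place the missing mass at $\infty$, where the integrand vanishes. Then $\rho_\eta$ is a probability measure, and
$$
\int k(x,z)\,\rho_\eta(\md z)=\frac1\eta\int_r^{r+\eta}G_s(x)\,\md s\longrightarrow G_r(x)\qquad\text{as }\eta\downarrow0 .
$$

Let $\rho$ be a weak limit point of $\rho_\eta$ on the compact space $[0,\infty]$, and put $k(x,0)=0$ for $x<0$. The function $k(x,\cdot)$ is bounded, and continuous except possibly at $-x$. So \eqref{E:rep} holds for all but countably many $x<0$.

Both sides of \eqref{E:rep} are right-continuous on $(-\infty,0)$. For the right-hand side this is bounded convergence. For the left-hand side, note that $G_r$ is non-decreasing and that, for $x<a<0$ and $s>0$,
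$$
G_{r+s}(x)\geq\e_x\big[\me^{-q\tau_a^+};\tau_a^+\leq s\big]\,G_r(a).
$$
Letting $a\downarrow x$, using \eqref{E:fast}, and then letting $s\downarrow0$, we get $G_r(x)\geq G_r(x+)$. Thus \eqref{E:rep} holds for all $x<0$. It implies $G_r(x)\leq1-\rho(\{0\})$, while $G_r(0-)=1$ by \eqref{E:fast}. Hence $\rho(\{0\})=0$, and \eqref{E:rep} also holds at $x=0$.

By Lemma~\ref{L:mix}, $\rho$ is unique, so $\rho_\eta\to\rho$. On $(0,\infty)$, the measure $\rho_\eta$ lies between $\me^{-q\eta}$ and $1$ times $\me^{-qr}\wq(0;-z)\mu_{r,\eta}(\md z)$. As $z\mapsto\wq(0;-z)$ is positive and continuous, $\mu_r$ exists and is related to $\rho$ as stated. Finally, $k(x,z)/h^{(q)}(x)$ is bounded by $1$ and tends to $\ind_{\{z=\infty\}}$ as $x\to-\infty$. This gives \eqref{E:beta}.
\end{proof}

For this measure $\rho$, the function $F$ of Lemma~\ref{L:mix} is $\Lambda_r^{(q)}$. It equals $G_r$ on $(-\infty,0]$, and $F_\eps(x)\uparrow\Lambda_r^{(q)}(x)$ as $\eps\downarrow0$ for $x\geq0$.

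We also need an approximation of $\kappa_r$, which is a variant of the one used in \cite{LCP,LCR}. Start a clock when $U$ passes below $-\eps$, stop and reset it when $U$ returns to $0$, and repeat. Let $\kappa^\eps$ be $r$ plus the starting time of the first clock that runs for longer than $r$.

\begin{lemma}\label{L:approx}
Let $a>0$ and $0\leq U_0\leq a$. As $\eps\downarrow0$, we have $\kappa^\eps\to\kappa_r$, and the indicators of $\{\tau_a^+<\kappa^\eps\}$ and $\{\kappa^\eps<\tau_a^+\}$ converge to those of $\{\tau_a^+<\kappa_r\}$ and $\{\kappa_r<\tau_a^+\}$.
\end{lemma}

\begin{proof}
Clearly $\kappa^\eps\geq\kappa_r$. If $\kappa_r<\infty$, then $\kappa_r=g+r$, where $(g,d)$ is the first maximal open interval of length greater than $r$ on which $U<0$. The first passage below $-\eps$ from time $g$ onwards decreases to $g$ as $\eps\downarrow0$. For small $\eps$, it starts a clock that runs until $d$. Hence $\kappa^\eps\to\kappa_r$. The remaining claims follow because $U_{\kappa_r}<0$ when $\kappa_r<\infty$, so that $\kappa_r\neq\tau_a^+$ in that case.
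\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

(i) Lemma~\ref{L:rep} gives the existence of $\mu_r$ and shows that $\beta_r\in[0,1]$. For non-negative $f\in C_c(0,\infty)$, let
$$
J(r)=\int f(z)\,\p_{-z}(\tau_0^+\leq r)\,\check m(\md z).
$$
The difference quotients of $J$ are the numbers $\mu_{r,\eta}(f)$. They are bounded by $\sup_zf(z)/w(0;-z)$, since $\rho_\eta$ has mass at most $1$. So $J$ is Lipschitz, $J(0+)=0$, and its right derivative at each $r>0$ is $\mu_r(f)$. Computing $\int_0^\infty\me^{-\theta r}\md J(r)$ gives \eqref{E:LT}.

(ii) We first prove \eqref{E:up}, for every $q\geq0$. Let $A_\eps=\e_0[\me^{-q\tau_a^+};\tau_a^+<\kappa^\eps]$ and $T=\tau^-_{-\eps}$. Since $U$ has no positive jumps, the strong Markov property and Lemmas~\ref{L:mix} and~\ref{L:rep} give
$$
A_\eps=p_\eps(0)+\e_0\big[\me^{-qT}G_r(U_T);T<\tau_a^+\big]A_\eps=p_\eps(0)+\big(1-p_\eps(0)F_\eps(a)\big)A_\eps .
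$$
As $p_\eps(0)>0$, this means $A_\eps=1/F_\eps(a)$. By Lemma~\ref{L:approx},
\begin{equation}\label{E:zero}
\e_0\big[\me^{-q\tau_a^+};\tau_a^+<\kappa_r\big]=1/\Lambda_r^{(q)}(a).
\end{equation}
For small $y>0$, we have $\p_0(\tau_a^+<\kappa_r)\geq\p_0(\tau_y^+\leq r)\,\p_y(\tau_a^+<\tau_0^-)>0$, by \eqref{E:fast} and \eqref{E:exit}. Hence $\Lambda_r^{(q)}(a)<\infty$.

For $x\leq0$, the left-hand side of \eqref{E:up} is $G_r(x)=\Lambda_r^{(q)}(x)$ times \eqref{E:zero}. For $0<x\leq a$, split \eqref{E:zero} at $\tau_x^+$ and use \eqref{E:zero} again with $x$ in place of $a$. This proves \eqref{E:up}.

Now let $q=0$. The martingale $h(U_{t\wedge\tau_a^+})/h(a)$ converges a.s.\ to $\ind_{\{\tau_a^+<\infty\}}$. On $\{\kappa_r=\infty\}$, there are arbitrarily large times at which $U_t\geq0$, and at those times the martingale is at least $1/h(a)$. So $\tau_a^+<\infty$ a.s.\ on this event. Since $\tau_a^+\to\infty$ as $a\to\infty$, we obtain
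$$
\p_x(\kappa_r=\infty)=\lim_{a\to\infty}\p_x(\tau_a^+<\kappa_r)=\lim_{a\to\infty}\frac{\Lambda_r(x)}{\Lambda_r(a)},
$$
and \eqref{E:main} follows by monotone convergence.

(iii) Suppose that $|\phi|\leq K$ on $(-\infty,0)$. We show that $\beta_r^{(q)}=0$ for all $q\geq0$, using \eqref{E:beta}. In the BV case, $G_r(x)=0$ for $x<-(c+K)r$. In the UBV case, $U_t$ lies between $x+X_t-Kt$ and $x+X_t+Kt$ until $\tau_0^+$. Let $\Phi_\pm$ be the right inverses of $\lambda\mapsto\psi(\lambda)\pm K\lambda$. For $x<0$ and $\theta>0$,
$$
h^{(q)}(x)\geq\me^{\Phi_-(q)x}\qquad\text{and}\qquad G_r(x)\leq\me^{\theta r+\Phi_+(\theta)x}.
$$
It suffices to choose $\theta$ with $\Phi_+(\theta)>\Phi_-(q)$.

If $\phi=0$ on $(-\infty,0)$, then \eqref{E:kendall} gives $J(r)=\int_0^rs^{-1}\e[X_sf(X_s)]\,\md s$. The integrand is continuous for $s>0$, which identifies $\mu_r$ for every $r$. \qed

\subsection{Proof of Theorem~\ref{T:disc}}

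Only \eqref{E:down} remains. Let $F_\eps$ and $p_\eps$ refer to the discount rate $q$, and let $F^0_\eps$ be the function $F_\eps$ for the rate $0$. Put $u_\eps=1-F_\eps^0$, $T=\tau^-_{-\eps}$, $T'=T\wedge\tau_a^+$, and
$$
\xi=\big(1-\Lambda_r(U_T)\big)\ind_{\{T<\tau_a^+\}}+u_\eps(a)\ind_{\{\tau_a^+<T\}} .
$$
By \eqref{E:mix} at rate $0$, we have $\e_x[\xi]=u_\eps(x)$ for $-\eps<x\leq a$. The Markov property then gives
$$
\e_x\big[\me^{-qT'}\xi\big]=u_\eps(x)-q\,\e_x\int_0^{T'}\me^{-qt}u_\eps(U_t)\,\md t .
$$
In view of \eqref{E:exit} and \eqref{E:green}, this becomes
\begin{equation}\label{E:gamma}
\e_x\big[\me^{-qT}(1-\Lambda_r(U_T));T<\tau_a^+\big]=\Gamma_\eps(x)-p_\eps(x)\Gamma_\eps(a),
\end{equation}
where $\Gamma_\eps(x)=u_\eps(x)+q\int_{-\eps}^x\wq(x;y)u_\eps(y)\,m(\md y)$.

For $0\leq x\leq a$, let $f_\eps(x)=\e_x[\me^{-q(\kappa^\eps-r)};\kappa^\eps<\tau_a^+]$. Recall that $1-\Lambda_r(y)=\p_y(\tau_0^+>r)$ for $y<0$. Conditioning at $T$ and using \eqref{E:gamma} and \eqref{E:mix}, we get
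$$
f_\eps(x)=\Gamma_\eps(x)-p_\eps(x)\Gamma_\eps(a)+\big(F_\eps(x)-p_\eps(x)F_\eps(a)\big)f_\eps(0).
$$
Solve this at $x=0$ and substitute back. With $d_\eps=\Gamma_\eps(0)/p_\eps(0)$, the result is
$$
f_\eps(x)=\Gamma_\eps(x)+\frac{F_\eps(x)}{F_\eps(a)}\big(d_\eps-\Gamma_\eps(a)\big)-p_\eps(x)\,d_\eps .
$$

We have $u_\eps(0)=0$ and $0\leq u_\eps\leq1$ on $(-\eps,0)$. Since \eqref{E:green} is non-negative, $\wq(0;y)\leq p_\eps(0)\wq(a;y)$ for $m$-a.e.\ $y\in(-\eps,0)$. Hence
$$
0\leq d_\eps\leq q\int_{-\eps}^0\wq(a;y)\,m(\md y)\longrightarrow0 .
$$
On $[0,a]$, we have $F_\eps\to\Lambda_r^{(q)}$ and, by bounded convergence, $\Gamma_\eps\to\Gamma_r^{(q)}$. Lemma~\ref{L:approx} now gives \eqref{E:down} for $0\leq x\leq a$. For $x<0$, the left-hand side of \eqref{E:down} is $1-\Lambda_r(x)$ plus $\Lambda_r^{(q)}(x)$ times its value at $0$. Since $\Gamma_r^{(q)}(0)=0$, this is the stated expression. \qed

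\appendix
\section{Analytical facts about scale functions}

The following properties are standard; see \cite{KKR}. The function $\Wq$ is strictly increasing and locally absolutely continuous on $[0,\infty)$. We set $\dWq=0$ on $(-\infty,0)$. The limit $W(\infty)$ is $1/\e[X_1]$ if $\e[X_1]>0$, and is infinite otherwise. Also, $\Wq(s+u)/\Wq(s)\to\me^{\Phi(q)u}$ as $s\to\infty$. If $\delta W(0)<1$, a comparison of Laplace transforms gives
\begin{equation}\label{E:conv}
(1-\delta W(0))\WW^{(q)}(x)=\Wq(x)+\delta\int_0^x\WW^{(q)}(x-u)\dWq(u)\,\md u,\qquad x\geq0 .
\end{equation}

We turn to \eqref{E:volterra}. Fix $b<a$, let $M=\sup_{[b,a]}|\phi/\Xi|$, and define
$$
\mathcal Kf(y)=\int_y^af(u)\phi(u)\dWq(u-y)\,m(\md u),\qquad b\leq y\leq a .
$$
For each of the norms $\sup_y\me^{\lambda y}|f(y)|$ and $\int_b^a\me^{\lambda y}|f(y)|\,\md y$, the operator $\mathcal K$ has norm at most $M\int_0^{a-b}\me^{-\lambda s}\dWq(s)\,\md s$. This is at most $1/2$ for large $\lambda$. So $I-\mathcal K$ is invertible on $L^1(b,a)$, and $\wq(x;\cdot)=\sum_{n\geq0}\mathcal K^n\Wq(x-\cdot)$ converges uniformly for $b\leq x\leq a$. The resulting bound on $|\wq|$ depends on $\phi$ only through $M$.

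The integral in \eqref{E:volterra} is a convolution of a bounded function with an integrable one, so it is continuous in $y$. It is also continuous in $x$, because $x\mapsto\wq(x;\cdot)$ is uniformly bounded and continuous in $L^1(b,a)$.

Finally, let $x>b$ be so close to $b$ that $M(\Wq(x-b)-W(0))\leq1/3$. Then \eqref{E:volterra} gives $\sup_{[b,x]}|\wq(x;\cdot)|\leq\frac32\Wq(x-b)$, and hence $\wq(x;b)\geq\frac12\Wq(x-b)>0$.

\end{document}
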